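\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Ink}{\mathcal{I}_{n,k}^{r}}
\newcommand{\Hnk}{\mathcal{H}_{n,k}^{r}}

\title{A short proof of the Hilton--Milner Theorem\\ for a union of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Hilton--Milner Theorem for the independent sets of size $r$ in a disjoint union of $n$ copies of $K_k$, including uniqueness of the extremal family. The main step exchanges one minimal member of a weighted family for a smaller set. The proof does not use the Erd\H{o}s--Ko--Rado Theorem, the classical Hilton--Milner Theorem or any theorem on cross-intersecting families, and it treats $r\le n/2$ and $r>n/2$ together.

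\medskip
\noindent\textit{Keywords:} Hilton--Milner Theorem, intersecting families, independent sets, signed sets.

\noindent\textit{MSC:} 05D05, 05C69.
\end{abstract}

\section{Introduction}

A set of vertices in a graph is \textsl{$r$-independent} if it has $r$ elements, no two of them adjacent. A family of sets is \textsl{intersecting} if $A\cap B\neq\emptyset$ for all members $A$ and $B$. We call a non-empty intersecting family \textsl{non-trivial} if no element lies in all of its members.

Let $\Gamma_{n,k}$ consist of $n$ disjoint cliques of order $k\ge2$, and write $\Ink$ for its family of $r$-independent sets. These sets are also known as $k$-signed $r$-sets. By a theorem of Deza and Frankl~\cite{DF}, no intersecting subfamily of $\Ink$ is larger than the family of all members through one vertex. The largest non-trivial subfamilies were determined by Borg~\cite{Borg}, and again by Gunderson, Meagher, Morris and Pantangi~\cite{GMMP}, who used the result to settle the Holroyd--Talbot conjecture for depth-two claws.

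Both proofs pass through a separate theorem on cross-intersecting pairs in $\Ink$. In~\cite{GMMP}, that theorem and the main one are each proved by projecting to subsets of an $n$-set and counting layer by layer. The layers up to $n/2$ are bounded by two classical theorems of Hilton and Milner, and each higher layer is paired with the complementary one. The ranges $r\le n/2$, $n/2<r<n$ and $r=n$ are then handled in turn.

In this paper we keep the projection, but replace the analysis of layers and the classical theorems by one exchange argument. No earlier result is assumed, and the only estimate involving binomial coefficients is the ratio~\eqref{eq:ratio}.

\section{Background}

We write $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$, and $\binom{W}{\le s}$ is the family of subsets of $W$ with at most $s$ elements. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. The model for our subject is the following refinement of the Erd\H{o}s--Ko--Rado Theorem~\cite{EKR}, which we state only for comparison.

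\begin{thm}[Hilton--Milner~\cite{HM}]\label{thm:HM}
If $n>2r\ge4$, then a non-trivial family of $r$-subsets of $[n]$ has at most $\binom{n-1}{r-1}-\binom{n-r-1}{r-1}+1$ members. For $r\ge4$, the family attaining this bound is unique up to relabelling.
\end{thm}

Several ideas below come from earlier work. Shifting goes back to~\cite{EKR}, and the compression and projection of independent sets to~\cite{DF}; we use the latter as in~\cite{GMMP}. That a shift can destroy non-triviality only when two elements cover the family was exploited by Frankl and F\"uredi~\cite{FF}.

Our exchange is a simple instance of the generating set method of Ahlswede and Khachatrian~\cite{AK96,AK97}. Bey and Engel~\cite{BE} extended that method to weighted families, including non-trivial ones, so we claim no novelty for the statement of Proposition~\ref{prop:weighted}. Hou and Hu~\cite{HH} use the Bey--Engel theorem to prove a $t$-intersecting version of the bound for $r=n$. The argument closest to ours is that of Wang, Wu and Zhang~\cite{WWZ} for direct products. They too perform an exchange that enlarges the family, conclude that the result has a common element, and read off the structure.

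What we add is a shorter route through these ideas. By choosing an element of least degree outside a two-element member, we need only one shift and one exchange, and we never have to construct a fully shifted non-trivial family. By applying the resulting weighted bound to a ground set with one extra point, we also remove the need for a cross-intersecting theorem.

Section~\ref{sec:main} states the theorem and Section~\ref{sec:comp} proves the standard facts about compression. Section~\ref{sec:weighted} contains the exchange argument, and Section~\ref{sec:proof} deduces the theorem from it. We close with a question in Section~\ref{sec:further}.

\section{Main result}\label{sec:main}

Throughout, $k\ge2$ and $3\le r\le n$. The vertex set of $\Gamma_{n,k}$ is $[n]\times[k]$, and clique $i$ is $\{i\}\times[k]$. Two subfamilies of $\Ink$ are \textsl{isomorphic}, written $\cong$, if an automorphism of $\Gamma_{n,k}$ maps one to the other.

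Given a set $B$ and an element $v\notin B$, say that a set $C$ has \textsl{type $(v,B)$} if
\[
B\subseteq C,\qquad\text{or}\qquad v\in C\ \text{ and }\ C\cap B\ne\emptyset .
\]
Equivalently, $C$ contains $B$ or one of the pairs $\{v,b\}$ with $b\in B$. When $|B|\ge2$, the set $B$ and these pairs form a non-trivial family. Define
\[
\cH(v,B)=\{F\in\Ink : F\text{ has type }(v,B)\}.
\]
If $B+v$ is independent and $2\le|B|\le r$, then $\cH(v,B)$ is non-trivial. Indeed, any given vertex is avoided by $B$ or by one of the pairs, and since $k\ge2$, that set extends to an $r$-independent set which still avoids the vertex.

The \textsl{Hilton--Milner family} is
\[
\Hnk=\cH\bigl((1,1),\,[2,s+1]\times\{1\}\bigr),\qquad\text{where } s=\min\{r,n-1\}.
\]
Its isomorphic copies are exactly the families $\cH(v,B)$ with $B+v$ independent and $|B|=s$. When $r=n$, it has $k^{n-1}-(k-1)^{n-1}$ members containing $(1,1)$ and $k-1$ others.

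\begin{thm}[\cite{Borg}; {\cite[Theorem 3.1]{GMMP}}]\label{thm:main}
Let $k\ge2$ and $3\le r\le n$, and let $\cF\subseteq\Ink$ be non-trivial.
\begin{enumerate}
\item For $r<n$ we have $|\cF|\le|\Hnk|$. When $r\ge4$, the bound is attained exactly when $\cF\cong\Hnk$.
\item For $r=n$ we have $|\cF|\le|\cH_{n,k}^n|=k^{n-1}-(k-1)^{n-1}+k-1$. When $n\ge5$ and $k\ge3$, the bound is attained exactly when $\cF\cong\cH_{n,k}^n$.
\end{enumerate}
\end{thm}

The two conditions on $k$ are not written in the statement in~\cite{GMMP}, but both are needed. For $k=1$ the assertion is Theorem~\ref{thm:HM} when $n>2r$, and it is false in general, as the family of all triples in $[5]$ shows. For $k=2$ and $r=n$ uniqueness fails, an exception mentioned in~\cite{GMMP} directly after the theorem. To see this, take $B+v$ independent with $|B|=2$. Then $\cH(v,B)$ attains the bound $2^{n-1}$, and every vertex is avoided by at least $2^{n-3}$ of its members, whereas only one member of $\cH_{n,2}^n$ avoids $(1,1)$.

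\section{Compression and projection}\label{sec:comp}

Let $x$ and $y$ be distinct elements. A member $F$ of a family $\cF$ \textsl{moves} if $y\in F$, $x\notin F$ and $F-y+x\notin\cF$. The \textsl{shift} $S_{x,y}(\cF)$ is obtained by replacing every member $F$ that moves with $F-y+x$. A shift preserves the \textsl{profile} of a family, that is, the number of members of each size.

\begin{lem}\label{lem:shift}
If $\cF$ is intersecting, then so is $S_{x,y}(\cF)$. If $\cF$ is non-trivial and $S_{x,y}(\cF)$ is not, then every member of $\cF$ meets $\{x,y\}$.
\end{lem}

\begin{proof}
The images of two members that move share $x$. Suppose that $F$ moves, $G$ does not, and $F-y+x$ is disjoint from $G$. Then $F\cap G=\{y\}$ and $x\notin G$. Since $G$ does not move, $G-y+x\in\cF$. But this set is disjoint from $F$, a contradiction.

The only element ever inserted into a set is $x$, so a new common element must be $x$. In that case every member of $\cF$ contains $x$ or $y$.
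\end{proof}

A \textsl{compression in clique $i$} is a shift $S_{(i,1),(i,j)}$ with $j\in[2,k]$. It maps subfamilies of $\Ink$ to subfamilies of $\Ink$.

\begin{lem}\label{lem:compress}
Let $\cF\subseteq\Ink$ be intersecting and let $J\subseteq[n]$. Some sequence of compressions in the cliques $i\in J$ turns $\cF$ into a family $\cF^*$ in which any two members share a vertex outside $J\times[2,k]$.
\end{lem}

\begin{proof}
A compression that changes the family increases the number of occurrences of vertices of the form $(i,1)$. We can therefore reach an intersecting family $\cF^*$ that is fixed by all compressions in the cliques $i\in J$. Suppose that $F,G\in\cF^*$ and $F\cap G\subseteq J\times[2,k]$. In $F$, replace the vertices $(i,j)\in F\cap G$ by $(i,1)$, one at a time. Every set obtained belongs to $\cF^*$, and the last is disjoint from $G$, a contradiction.
\end{proof}

Put $U=[n]\times\{1\}$. If $T\subseteq U$ has $t\le r$ elements, then the number of $F\in\Ink$ whose \textsl{projection} $F\cap U$ equals $T$ is
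\begin{equation}\label{eq:fibre}
c_t=\binom{n-t}{r-t}(k-1)^{r-t}.
\end{equation}
Unless $(k,r)=(2,n)$, these positive numbers decrease strictly, because
\begin{equation}\label{eq:ratio}
\frac{c_t}{c_{t+1}}=(k-1)\,\frac{n-t}{r-t}>1\qquad(0\le t<r).
\end{equation}

\section{Weighted families of bounded sets}\label{sec:weighted}

In this section $W$ is any finite set, $s$ is any integer with $2\le s<|W|$, and $c_0>c_1>\dots>c_s>0$ are any real numbers. The \textsl{weight} of a family $\cG\subseteq\binom{W}{\le s}$ is $w(\cG)=\sum_{C\in\cG}c_{|C|}$. For $B\subseteq W$ with $2\le|B|\le s$ and $v\in W\setminus B$, the family
\[
\cV(v,B)=\Bigl\{C\in\tbinom{W}{\le s} : C\text{ has type }(v,B)\Bigr\}
\]
is non-trivial, and its profile depends only on $|B|$.

\begin{prop}\label{prop:weighted}
The families $\cV(v,B)$ with $|B|=s$ have maximum weight among the non-trivial subfamilies of $\binom{W}{\le s}$. If $s\ge4$, they are the only ones of maximum weight.
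\end{prop}

\begin{proof}
Let $\cG$ be a non-trivial family of maximum weight. In Steps 1--3 we show that $\cG$ has the profile of $\cV(v,B)$ with $|B|=s$, which proves the first assertion. For this purpose we may assume that $\cG$ maximizes $\sum_{x\in W}d(x)^2$ among the non-trivial families with its profile, where $d(x)$ is the number of members containing $x$. Since the weights are positive,
\begin{equation}\label{eq:sat}
\text{a set in $\tbinom{W}{\le s}$ that meets every member of $\cG$ belongs to $\cG$.}
\end{equation}
Let $M$ be the union of the inclusion-minimal members of $\cG$. By non-triviality, every member has at least two elements and there are at least two minimal members, so $|M|\ge3$.

\medskip
\noindent\textbf{Step 1:} \textit{there are minimal members $A,B$ with $|A\cap B|=1$ and $A\cup B=M$.}

Let $E$ be a two-element member of $\cG$ if there is one, and let $E=\emptyset$ otherwise. Choose $y\in M\setminus E$ with $d(y)$ least, and a minimal member $A$ containing $y$. By~\eqref{eq:sat}, the set $A-y$ is disjoint from some member $B$, which we may take to be minimal. Thus $A\cap B=\{y\}$.

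Suppose that some $x\in M$ lies outside $A\cup B$. Then $x\notin E$, for otherwise $A$ and $B$ would both contain the other element of $E$, which is not $y$. Hence $d(x)\ge d(y)$. The set $A-y+x$ is disjoint from $B$, so $A$ moves under $S_{x,y}$. This shift therefore raises $d(x)$ and lowers $d(y)$ by the same positive amount, leaving the other degrees unchanged, and so it increases the sum of their squares. By the choice of $\cG$, the shifted family is not non-trivial. Lemma~\ref{lem:shift} and~\eqref{eq:sat} now give $\{x,y\}\in\cG$. But then $E$ is also a member of $\cG$, and it is disjoint from $\{x,y\}$, a contradiction.

\medskip
\noindent\textbf{Step 2:} \textit{$\cG$ has the form $\cV(v,B)$.}

Name the sets of Step 1 so that $|A|\le|B|$, and put $D=A-y=M\setminus B$. Then $0<|D|<|B|$. If $C\in\cG$ is disjoint from $D$, then $C\cap M$ is a subset of $B$ that contains a minimal member, so $C\cap M=B$. Replace every such member $C$, including $B$ itself, by the smaller set $D\cup(C\setminus M)$.

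The new sets are distinct, and they are not in $\cG$ because they are disjoint from $B$. They all contain $D$, and the members we kept all meet $D$. The resulting family is thus intersecting and heavier than $\cG$, so it has a common element $v$. As $D$ is one of its members, $v\notin B$.

Every member of $\cG$ that we kept contains $v$ and meets $B$, and every member that we replaced contains $B$. So $\cG\subseteq\cV(v,B)$, and equality holds because $\cG$ has maximum weight.

\medskip
\noindent\textbf{Step 3:} \textit{the size of $B$.}

Suppose that $|B|<s$, and choose $z\in W\setminus(B+v)$. Passing from $\cV(v,B)$ to $\cV(v,B+z)$ removes the sets $B\cup Z$ and adds the sets $\{v,z\}\cup Z$, where $Z\subseteq W\setminus(B+v+z)$ and only sets of size at most $s$ are counted. If $|B|\ge3$, this increases the weight, which is impossible. If $|B|=2$, it preserves the profile, and the same argument applied to $B+z$ shows that $|B+z|=s$. So $\cG$ has the required profile.

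\medskip
\noindent\textbf{Step 4:} \textit{uniqueness.}

Let $s\ge4$, and let $\cG$ now be any non-trivial family of maximum weight. From its profile, it has exactly $s$ members of size two. Pairwise intersecting pairs either form a triangle or have a common element, so these members are the pairs $\{v,b\}$, $b\in B$, for some element $v$ and some $s$-set $B$. A member of $\cG$ that avoids $v$ must contain $B$, and hence equals $B$. Such a member exists, so $B\in\cG$ and $\cG\subseteq\cV(v,B)$. Again equality holds because $\cG$ has maximum weight.
\end{proof}

\section{Non-trivial families in $\Ink$}\label{sec:proof}

Call a non-trivial subfamily of $\Ink$ \textsl{extremal} if it has the greatest possible size. From now on, weights are those of~\eqref{eq:fibre}. We need two lemmas: one to compress an extremal family, and one, used only for uniqueness, to undo the compressions.

\begin{lem}\label{lem:forward}
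If $(k,r)\ne(2,n)$, then every compression of an extremal family is extremal.
\end{lem}

\begin{proof}
Suppose that this fails for an extremal family $\cF$. By Lemma~\ref{lem:shift}, after relabelling, every member of $\cF$ contains exactly one of $u=(1,1)$ and $u'=(1,2)$. Both vertices occur, since $\cF$ is non-trivial. The family $\cF^*$ given by Lemma~\ref{lem:compress} with $J=[2,n]$ keeps these two properties, and any two of its members meet in $W=U+u'$.

Let $\cG=\{F\cap W:F\in\cF^*\}$, and let $\cR$ consist of the sets in $\binom{W}{\le r}$ that contain both $u$ and $u'$. The family $\cG\cup\cR$ is intersecting. It has no common element, because it contains $\{u,u'\}$, a set avoiding $u$, and a set avoiding $u'$. Put $B=[2,r]\times\{1\}$. As $|W|=n+1>r$, Proposition~\ref{prop:weighted} applies with $s=r$ and gives
\[
w(\cG)+w(\cR)\le w\bigl(\cV(u,B+u')\bigr).
\]
The family $\cV(u,B+u')$ includes $\cR$, and each of its other members contains exactly one of $u$ and $u'$. Any set $T\in\binom{W}{\le r}$ containing exactly one of $u$ and $u'$ equals $F\cap W$ for exactly $c_{|T|}$ sets $F\in\Ink$, by the same count as in~\eqref{eq:fibre}. Therefore
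\[
|\cF|=|\cF^*|\le w(\cG)\le w\bigl(\cV(u,B+u')\setminus\cR\bigr)=|\cH(u,B+u')|.
\]

No independent set contains both $u$ and $u'$, so $\cH(u,B+u')\subseteq\cH(u,B)$. The inclusion is strict: $B$ lies in $(n-r+1)k\ge3$ members of $\Ink$, and one of these contains neither $u$ nor $u'$. Since $|B|=r-1\ge2$, the family $\cH(u,B)$ is non-trivial. It is larger than $\cF$, a contradiction.
\end{proof}

\begin{lem}\label{lem:back}
Let $(k,r)\ne(2,n)$, and let $x,y$ be distinct vertices of one clique $K$. If $\cF\subseteq\Ink$ is intersecting and $S_{x,y}(\cF)\cong\Hnk$, then $\cF\cong\Hnk$.
\end{lem}

\begin{proof}
Write $\cH=S_{x,y}(\cF)=\cH(v,B)$, where $B+v$ is independent and $|B|=\min\{r,n-1\}$. Let $\cP$ consist of the $(r-1)$-independent sets $X$, disjoint from $K$, such that $X+x\in\cH$ and $X+y\notin\cH$. For each $X\in\cP$, the family $\cF$ contains exactly one of $X+x$ and $X+y$, and apart from these choices it agrees with $\cH$.

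Since $\cF$ is intersecting, disjoint members of $\cP$ make the same choice. Regard $\cP$ as a graph in which disjoint sets are adjacent. If this graph is connected or empty, then $\cF$ is either $\cH$ or its image under the transposition of $x$ and $y$, and we are done. It is empty when $x\notin B+v$, which leaves two cases.

\medskip
\noindent\textbf{Case (a):} $x\in B$. The members of $\cP$ are of two kinds, and both occur: those that contain $v$ and avoid $B$, and those that contain $B-x$ and avoid $v$. A set of the second kind is $B-x$ if $r<n$. If $r=n$, it is $B-x+v'$, with $v'\ne v$ in the clique of $v$. So every set of the first kind is adjacent to every set of the second, and $\cP$ is connected.

\medskip
\noindent\textbf{Case (b):} $x=v$. Now $\cP$ is defined by the condition $\emptyset\ne X\cap B\ne B$, so it is the union of the families
\[
\cP_{ab}=\{X\in\cP: a\in X,\ b\notin X\}\qquad(a,b\in B,\ a\ne b).
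\]
Suppose that $X,X'\in\cP_{ab}$ and $|X'\setminus X|\le1$. Then $X\cup X'$ contains no whole clique if $k\ge3$, and at most one if $k=2$, in which case $r<n$. So at least $r-1$ cliques other than $K$ have a vertex outside $X\cup X'$, and $b$ is such a vertex. Choosing $b$ and one such vertex from each of $r-2$ further cliques gives a common neighbour of $X$ and $X'$ in $\cP_{ba}$.

Any $X\in\cP_{ab}$ can be changed into any $Y\in\cP_{ab}$ by steps of this kind: insert a vertex $z\in Y\setminus X$, and delete the vertex of $X$ in the clique of $z$ if there is one, or any vertex of $X\setminus Y$ if there is not. Hence $\cP_{ab}\cup\cP_{ba}$ lies in one component. A set $X\in\cP$ with $X\cap B=\{a\}$ belongs to $\cP_{ab}$ for every $b\ne a$, so all of these components coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $(k,r)=(2,n)$, then $\Ink$ splits into $2^{n-1}$ complementary pairs. So $|\cF|\le2^{n-1}$, which is all that is claimed in this case.

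Otherwise, we may assume that $\cF$ is extremal. Let $\cF^*$ be given by Lemma~\ref{lem:compress} with $J=[n]$. Any two of its members meet in $U$, and it is extremal by Lemma~\ref{lem:forward}. So, with $s=\min\{r,n-1\}$,
\[
\cG=\{F\cap U: F\in\cF^*,\ F\ne U\}
\]
is a non-trivial subfamily of $\binom{U}{\le s}$. To account for the set $U$ itself, let $\varepsilon=1$ if $r=n$ and $\varepsilon=0$ if $r<n$. For any $s$-set $B\subseteq U$ and any $v\in U\setminus B$, Equation~\eqref{eq:fibre} and Proposition~\ref{prop:weighted} give
\[
|\cF|=|\cF^*|\le w(\cG)+\varepsilon\le w\bigl(\cV(v,B)\bigr)+\varepsilon=|\cH(v,B)|=|\Hnk|.
\]
This proves both bounds. Since $\Hnk$ is non-trivial, equality holds throughout.

Under the hypotheses of either uniqueness statement, $s\ge4$. Proposition~\ref{prop:weighted} then shows that $\cG=\cV(v,B)$ for some such $v$ and $B$. Thus $\cF^*\subseteq\cH(v,B)$, and the two families are equal because they have the same size. Applying Lemma~\ref{lem:back} to the compressions in reverse order gives $\cF\cong\Hnk$.
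\end{proof}

\section{Further work}\label{sec:further}

The authors of~\cite{GMMP} ask for a version of Theorem~\ref{thm:main} in which the cliques have different orders. Lemmas~\ref{lem:shift} and~\ref{lem:compress} carry over to that setting, but the weight of a projected set is no longer determined by its size, so the shift and the exchange in Section~\ref{sec:weighted} may lose weight. Already for $r=n=4$, the best construction depends on the orders of the cliques~\cite{HH}. It would be interesting to know for which orders one exchange still determines the extremal families.

\end{document}
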